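\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\newcommand{\Nbz}{\mathbb{N}_0}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Qa}{\overline{\mathbb{Q}}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\jb}{\mathbf{j}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{keyid}[theorem]{Key Identity}
\newtheorem{lemma}[theorem]{Lemma}
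\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\title{Bounded multiplicity for free plates, elastic balls\\ and general round boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of the round membrane and of the clamped round plate are known to have bounded multiplicity in the plane. We examine whether this is a general phenomenon, and prove that it is: in the disk, every elliptic problem $Q(-\Delta)u=\lambda u$ with $O(2)$-invariant differential boundary conditions has bounded multiplicities, whatever its order and its coefficients. The corresponding bound on the number of separated summands of an eigenfunction holds in every even dimension, and in odd dimensions up to order four. For the free plate and for the elastic ball we obtain absolute bounds, independent of the dimension and of the material. The proof eliminates the non-algebraic Bessel values from the frequency equations by differentiating along an algebraic curve, and then appeals to the Siegel--Shidlovskii theory.
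\end{abstract}

\section{Introduction and background}

\subsection{Round boundary value problems}

Let $B\subset\Rb^d$, $d\geq 2$, be the unit ball, with spherical coordinates $(\rho,\phi)$, and let $\Delta_S$ be the Laplacian of the unit sphere. We study the eigenvalue problem
\[
\text{(BP)}\qquad\left\{\begin{array}{rcll}
Q(-\Delta)u&=&\lambda u&\text{in } B,\\
\mathcal B_1u=\dots=\mathcal B_ru&=&0&\text{on }\partial B,
\end{array}\right.
\]
for $u\in C^\infty(\overline B)$. Here $Q$ is a polynomial of degree $r\geq1$, and each $\mathcal B_j$ is a linear combination of operators $\partial_\rho^a\Delta_S^b$ with $a+2b\leq m$. The coefficients are arbitrary complex numbers. Our one standing assumption is that \emph{every eigenspace $E_\lambda$ is finite dimensional}, as is the case whenever the problem is elliptic. Membranes with Robin or Wentzell conditions, hinged and free plates, plates under tension and polyharmonic problems are all of this form.

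If $\mathcal H_l$ denotes the space of spherical harmonics of degree $l$, then
\[
E_\lambda=\bigoplus_l \mathcal R_l\otimes\mathcal H_l ,
\]
where $\mathcal R_l$ is a space of functions of $\rho$. The dimension of $\mathcal H_l$ is a multiplicity forced by symmetry. The remaining multiplicity is measured by
\[
n(\lambda)=\sum_l\dim\mathcal R_l ,
\]
the number of irreducible $O(d)$-summands of $E_\lambda$. Every eigenfunction is a sum of at most $n(\lambda)$ separated ones, $R(\rho)Y(\phi)$, and in the plane $\dim E_\lambda\leq 2n(\lambda)$.

For the fixed membrane, $n(\lambda)=1$ is Bourget's hypothesis, which follows from the work of Siegel~\cite{siegel} (see~\cite[\S15.28]{watson}). The free membrane was treated in~\cite{ashu,hs}. For the clamped plate, Lvovsky and Mangoubi~\cite{lm} proved $n(\lambda)\leq3$ in the plane, and Mangoubi and Rosenblatt~\cite{mr} proved $n(\lambda)\leq2$ in all dimensions. These proofs rest on computations special to the equation at hand, and on the rationality of its coefficients. To our knowledge, no bound independent of $\lambda$ was known for two other classical round problems, Kirchhoff's free plate~\cite{kirchhoff} and Lamb's elastic ball~\cite{lamb}. Both involve a material constant, which may well be transcendental.

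We settle these two cases and, in the plane, the general one. Put
\[
N(r,D)=4^rD+\binom{4^r}{2}.
\]

\begin{theorem}\label{thm:main}
Suppose that $d$ is even or that $r\leq2$. Then $n(\lambda)$ is bounded on the spectrum of \emph{(BP)}. More precisely,
\[
n(\lambda)\leq r\,N\bigl(r,r\lfloor m/2\rfloor\bigr)
\]
for all but finitely many eigenvalues. If $d$ is even there are at most $r+\tau$ exceptions, where $\tau$ is the transcendence degree over $\Qb$ of the field generated by the coefficients of the problem.
\end{theorem}

\begin{corollary}
In the disk, the eigenvalues of every problem \emph{(BP)} have bounded multiplicity.
\end{corollary}

For the two classical problems there are no exceptions. The free plate with Poisson ratio $\sigma$ (see~\cite{chasman}) is the problem $\Delta^2u=\lambda u$ with
\begin{equation}\label{eq:free}
\sigma\Delta u+(1-\sigma)\partial_\rho^2u=0,\qquad
\partial_\rho\Delta u+(1-\sigma)\Delta_S(\partial_\rho u-u)=0\qquad\text{on }\partial B .
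\end{equation}

\begin{theorem}\label{thm:plate}
For every $d\geq2$ and $\sigma\in\Rb$, each positive eigenvalue of the free round plate satisfies $n(\lambda)\leq153$. In the plane its multiplicity is at most $306$.
\end{theorem}

The vibrations of an elastic ball with Lam\'e constants $\alpha,\beta$, where $\beta>0$ and $d\alpha+2\beta>0$, are the vector fields $u$ satisfying
\begin{equation}\label{eq:lame}
-\beta\Delta u-(\alpha+\beta)\nabla\Div u=\lambda u .
\end{equation}
The ball is \emph{clamped} if $u=0$ on $\partial B$. It is \emph{free} if the traction $\alpha(\Div u)e_\rho+\beta(\nabla u+\nabla u^T)e_\rho$ vanishes there. Again $n(\lambda)$ denotes the number of irreducible $O(d)$-summands of the eigenspace.

\begin{theorem}\label{thm:lame}
For every $d\geq2$ and all such $\alpha,\beta$, each positive eigenvalue of the clamped or free elastic ball satisfies $n(\lambda)\leq161$. In the plane its multiplicity is at most $322$.
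\end{theorem}

\subsection{Common roots of Bessel determinants}

For $x\in\Cb\setminus(-\infty,0]$ let
\[
\jb_\nu(x)=\begin{pmatrix}J_\nu(x)\\ xJ_\nu'(x)\end{pmatrix}.
\]
Harmonics of degree $l$ lead to the order $\nu=l+d/2-1$. Thus $\nu\in\mu+\Nbz$, where throughout the paper $\mu=0$ if $d$ is even and $\mu=\frac12$ if $d$ is odd. The frequency equations of the problems above are determinants, and take the form
\begin{equation}\label{eq:freq}
p(\nu^2)\bigl(\jb_\nu(x_1),\dots,\jb_\nu(x_r)\bigr)=0 .
\end{equation}
Here $p(z)$ is an $r$-linear form on $\Cb^2$ which depends polynomially on $z$, and both $p$ and the wave numbers $x_i$ are determined by $\lambda$. So we have to count the orders $\nu$ which can solve one equation~\eqref{eq:freq}. The following result does this uniformly in $p$ and in the $x_i$.

\begin{theorem}\label{thm:elim}
Let $x_1,\dots,x_r\in\Cb\setminus(-\infty,0]$ have pairwise distinct squares. Let $p(z)\not\equiv0$ be an $r$-linear form on $\Cb^2$ whose coefficients are complex polynomials of degree at most $D$. Then all $\nu\in\mu+\Nbz$, with at most $N(r,D)$ exceptions, have the following properties.
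\begin{enumerate}[label=(\alph*)]
\item $p(\nu^2)\neq0$.
\item If \eqref{eq:freq} holds, then it still holds when, for every transcendental $x_i$, the vector $\jb_\nu(x_i)$ is replaced by an arbitrary vector of $\Cb^2$.
\end{enumerate}
In particular, if all the $x_i$ are transcendental, then \eqref{eq:freq} has at most $N(r,D)$ solutions $\nu\in\mu+\Nbz$.
\end{theorem}

\subsection{Sharpness and the remaining case}

In this generality one cannot hope for $n(\lambda)=1$. We show in \S\ref{sec:sharp} that, already for $r=1$, the bound must grow linearly with $m$. Our numerical constants are surely far from optimal, and for the clamped plate they are much weaker than the bound of~\cite{mr}. When $d$ is odd and $r\geq3$ we obtain only a partial result, also described in \S\ref{sec:sharp}.

\subsection{Idea of proof of Theorem~\ref{thm:main}}

We follow the plan of~\cite{mr}. There, every common root gives a polynomial equation involving the root and a non-algebraic quotient of Bessel functions. Eliminating the quotient between two such equations shows that the root is algebraic, which transcendence theory forbids.

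In our setting, the Bessel recursion turns each instance of~\eqref{eq:freq} into a polynomial equation over $\Qb$. Its unknowns are the $x_i$, the initial values $\jb_\mu(x_i)$ and the coefficients of $p$. The degrees are unbounded, and we cannot compute resultants. However, if some $x_i$ is transcendental, then all these equations hold along an algebraic curve, where they can be differentiated. Each differentiation raises the degree in $\nu^2$ by at most one. A determinant formed from at most $4^r$ derivatives then gives an equation of bounded degree for $\nu^2$. This proves Theorem~\ref{thm:elim}, and leaves only algebraic wave numbers. In even dimensions, Siegel's theorem shows that every eigenvalue which is still too degenerate uses up one transcendence degree of the coefficients. In odd dimensions we use the Lindemann--Weierstrass theorem instead.

\subsection{Credits}

The elimination strategy is that of~\cite{mr}, where the suggestion to eliminate is attributed to G.~Binyamini. Differentiating an algebraic relation along a subvariety is familiar from the work of Ax~\cite{ax}. The rank argument of \S\ref{sec:elim} is in the spirit of Shidlovskii's lemma~\cite[ch.~3]{shid}. The first step of Lemma~\ref{lem:galois} is a special case of a theorem of Binyamini, Kiro, Kozma and Pila~\cite[\S3]{bkkp}, who build on Kolchin~\cite{kolchin}. We include a proof because the case we need is short.

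\section{Bessel functions and their transfer matrices}

Let $Y_\nu$ be the Bessel function of the second kind, and put
\[
W_\nu(x)=\begin{pmatrix}J_\nu(x)&Y_\nu(x)\\ xJ_\nu'(x)&xY_\nu'(x)\end{pmatrix}.
\]
Bessel's equation, the recursion formulas and the Wronskian can be recorded as follows.

\begin{proposition}[{\cite[ch.~III]{watson}}]\label{prop:bessel}
For $\nu\in\Cb$ we have $\det W_\nu=2/\pi$, $\frac{d}{dx}W_\nu=A_\nu W_\nu$ and $W_{\nu+1}=S_\nu W_\nu$, where
\[
A_\nu(x)=\frac1x\begin{pmatrix}0&1\\ \nu^2-x^2&0\end{pmatrix},\qquad
S_\nu(x)=\frac1x\begin{pmatrix}\nu&-1\\ x^2-\nu(\nu+1)&\nu+1\end{pmatrix}.
\]
\end{proposition}

In particular $\jb_\nu(x)\neq0$.

\begin{definition}
For $\nu\in\mu+\Nbz$ the transfer matrix is $M_\nu=S_{\nu-1}\cdots S_{\mu+1}S_\mu$, with $M_\mu=1$.
\end{definition}

\begin{lemma}\label{lem:transfer}
We have $M_\nu\in\SL_2(\Qb[x,x^{-1}])$, $\jb_\nu=M_\nu\jb_\mu$, and
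\[
\frac{d}{dx}M_\nu=A_\nu M_\nu-M_\nu A_\mu .
\]
\end{lemma}

\begin{proof}
Each $S_\nu$ has determinant one, and $M_\nu=W_\nu W_\mu^{-1}$.
\end{proof}

Although the entries of $M_\nu$ have degree growing with $\nu$, the equation they satisfy is linear in $\nu^2$. In odd dimensions we shall also use $J_{1/2}(x)=\sqrt{2/(\pi x)}\sin x$, that is,
\begin{equation}\label{eq:half}
\jb_{1/2}(x)=\frac1{2\mi}\sqrt{\frac2{\pi x}}\left[\me^{\mi x}\begin{pmatrix}1\\ \mi x-\frac12\end{pmatrix}-\me^{-\mi x}\begin{pmatrix}1\\ -\mi x-\frac12\end{pmatrix}\right].
\end{equation}
The two vectors on the right are linearly independent.

\section{Differentiating along a curve}\label{sec:curve}

In this section $K$ is the field of meromorphic functions on a compact Riemann surface $X$, and a prime denotes a fixed non-zero derivation of $K$ over $\Cb$. We are given non-zero functions $x_1,\dots,x_r\in K$ with pairwise distinct squares. Let $T$ be the set of indices $i$ for which $x_i$ is non-constant, and assume that $T\neq\emptyset$.

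Let $\Mat(K)$ be the space of $2^r\times2^r$ matrices over $K$, and put
\[
\Mb_\nu=M_\nu(x_1)\otimes\dots\otimes M_\nu(x_r),\qquad
\Ab_\nu=\sum_{i\in T}x_i'\cdot 1\otimes\dots\otimes A_\nu(x_i)\otimes\dots\otimes1 .
\]
The first matrix is defined for $\nu\in\mu+\Nbz$, and the second for all $\nu\in\Cb$. For $\Phi\in\Mat(K)$ define
\[
\nabla_\nu\Phi=\Phi'+\Phi\Ab_\nu-\Ab_\mu\Phi .
\]

\begin{keyid}\label{key}
For $\nu\in\mu+\Nbz$ and $\Phi\in\Mat(K)$,
\[
\bigl(\tr(\Phi\Mb_\nu)\bigr)'=\tr\bigl((\nabla_\nu\Phi)\Mb_\nu\bigr).
\]
\end{keyid}

\begin{proof}
Lemma~\ref{lem:transfer} gives $\Mb_\nu'=\Ab_\nu\Mb_\nu-\Mb_\nu\Ab_\mu$, and the trace is cyclic.
\end{proof}

We now study the $\nabla_\nu$-stable subspaces for generic complex $\nu$. For the differential Galois theory used here see~\cite{vdps}. Fix a small disk in $X$ free of zeros and poles of the $x_i$, and choose branches of the $W_\nu(x_i)$ on it. Let $F_\nu$ be the field generated over $K$ by the entries of $W_\nu(x_i)$, $i\in T$. It is a Picard--Vessiot extension of $K$. Its Galois group acts by $W_\nu(x_i)\mapsto W_\nu(x_i)g_i$ with $g_i\in\SL_2(\Cb)$.

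\begin{lemma}\label{lem:galois}
For all $\nu\in\Cb$ outside a countable set, $\Gal(F_\mu F_\nu/F_\mu)=\SL_2(\Cb)^T$.
\end{lemma}

\begin{proof}
Let $\nu\notin\Qb$. We first show that $G=\Gal(F_\nu/K)$ equals $\SL_2(\Cb)^T$. Over $\Cb(x)$, Bessel's equation of order $\nu\notin\frac12+\Zb$ has Galois group $\SL_2(\Cb)$~\cite{kolchin}. This group is connected and $K/\Cb(x_i)$ is finite, so $G$ projects onto each factor.

By the Goursat--Kolchin--Ribet lemma~\cite[\S1.8]{katz}, a closed subgroup of $\SL_2(\Cb)^T$ which projects onto each factor is either the whole group, or has isomorphic adjoint representations through two different factors $i,j$. In the second case, the symmetric squares of the Bessel systems with arguments $x_i$ and $x_j$ are isomorphic over $K$. They then have the same local type at every point of $X$. For an argument $x\in K\setminus\Cb$ these types are as follows.
\begin{itemize}
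\item Where $x$ is finite and vanishes to order $k\geq0$, the solutions have moderate growth, and the local monodromy has eigenvalues $1,\me^{\pm4\pi\mi k\nu}$.
\item At a pole of $x$ the system is irregular, with exponential factors $1,\me^{\pm2\mi x}$. These determine the polar part of $x$ up to sign.
\end{itemize}
Since $\nu\notin\Qb$, the functions $x_i$ and $x_j$ have the same zeros and poles, with the same orders. Hence $x_i/x_j$ is constant, and a comparison of polar parts gives $x_i=\pm x_j$. This was excluded, so $G=\SL_2(\Cb)^T$.

Next, $H=\Gal(F_\mu F_\nu/F_\mu)$ is a closed normal subgroup of $G$. If its $i$-th projection is not contained in $\{\pm1\}$, then taking commutators shows that $H$ contains the $i$-th factor. So if $H\neq G$, then $H$ acts on some $W_\nu(x_i)$ by signs, and
\begin{equation}\label{eq:bad}
J_\nu(x_i)/J_{-\nu}(x_i)\in F_\mu .
\end{equation}
The quotient $J_\nu(x)/J_{-\nu}(x)$ is $x^{2\nu}$ times a non-zero meromorphic function on $\Cb$. Suppose that $1,\nu_1,\dots,\nu_n$ are linearly independent over $\Qb$. Then distinct monomials in the $n$ corresponding quotients are eigenfunctions of the monodromy around $0$ with distinct eigenvalues. So these quotients are algebraically independent over $\Cb(x)$, and after substituting $x_i$ they are algebraically independent over $K$. But $F_\mu$ has finite transcendence degree over $K$. Hence, for each $i$, the numbers $\nu$ satisfying~\eqref{eq:bad} span a finite dimensional space over $\Qb$, and such a space is countable.
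\end{proof}

Let $\mathcal E$ be the complex span of the matrices $E_1\otimes\dots\otimes E_r$, where $E_i$ is any constant $2\times2$ matrix for $i\in T$, and $E_i=1$ for $i\notin T$.

\begin{corollary}\label{cor:ideal}
For all $\nu\in\Cb$ outside a countable set, every $\nabla_\nu$-stable $K$-subspace $\mathcal N\subset\Mat(K)$ satisfies $\mathcal N E\subset\mathcal N$ for all $E\in\mathcal E$.
\end{corollary}

\begin{proof}
Let $\nu$ be as in Lemma~\ref{lem:galois} and let $F=F_\mu F_\nu$. Let $\Wb_\nu$ be the tensor product having $W_\nu(x_i)$ in the places $i\in T$ and the identity in the others. The solutions of $\nabla_\nu\Phi=0$ are the matrices $\Wb_\mu C\Wb_\nu^{-1}$ with $C$ constant. They span $\Mat(F)$, so the stable subspace $F\mathcal N$ is spanned by the solutions which it contains. Let $\mathcal C$ be the corresponding space of constant matrices $C$.

Since $F\mathcal N$ is Galois invariant, Lemma~\ref{lem:galois} shows that $\mathcal C$ is stable under right multiplication by $\SL_2(\Cb)^T$. It is therefore stable under the linear span of this group, which is $\mathcal E$. For $C\in\mathcal C$ and $E\in\mathcal E$ we have $\Wb_\nu^{-1}E\Wb_\nu\in F\mathcal E$, and so
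\[
\Wb_\mu C\Wb_\nu^{-1}E=\Wb_\mu C\,(\Wb_\nu^{-1}E\Wb_\nu)\,\Wb_\nu^{-1}\in F\mathcal N .
\]
Thus $\mathcal NE\subset F\mathcal N\cap\Mat(K)=\mathcal N$.
\end{proof}

\section{Carrying out the elimination}\label{sec:elim}

We keep the notation of \S\ref{sec:curve}, and identify $r$-linear forms with row vectors of length $2^r$.

\begin{proposition}\label{prop:elim}
Let $\wb\in K^{2^r}$ be a non-zero column, and let $p(z)\in K[z]^{2^r}$ be a non-zero row of degree at most $D$. Then, for all $\nu\in\mu+\Nbz$ with at most $N(r,D)$ exceptions, we have $p(\nu^2)\neq0$ and
\[
p(\nu^2)\Mb_\nu\wb=0\quad\Longrightarrow\quad p(\nu^2)E\,\Mb_\nu\wb=0\ \text{ for all }E\in\mathcal E .
\]
\end{proposition}

\begin{proof}
The matrix $\Ab_\nu$ is a polynomial of degree one in $z=\nu^2$. Treating $z$ as a constant for the derivation, define
\[
\Phi_0(z)=\wb\,p(z),\qquad \Phi_{j+1}=\nabla_\nu\Phi_j .
\]
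Then $\Phi_j$ is a polynomial in $z$ of degree at most $D+j$. We regard it as a vector with $4^r$ coordinates. Let $s$ be the least integer for which $\Phi_0,\dots,\Phi_s$ are linearly dependent over $K(z)$, so that $1\leq s\leq4^r$. Choose a non-zero $s\times s$ minor $\delta(z)\in K[z]$ of $(\Phi_0,\dots,\Phi_{s-1})$. It satisfies
\[
\deg\delta\leq sD+\binom s2\leq N(r,D).
\]
The exceptions will be those $\nu\in\mu+\Nbz$ for which $\delta(\nu^2)=0$.

Let $\nu\in\Cb$ and $\delta(\nu^2)\neq0$. Then $\Phi_0(\nu^2),\dots,\Phi_{s-1}(\nu^2)$ are linearly independent over $K$, and in particular $p(\nu^2)\neq0$. Let $\mathcal N_\nu$ be their span. All minors of order $s+1$ of $(\Phi_0,\dots,\Phi_s)$ vanish identically, so $\Phi_s(\nu^2)\in\mathcal N_\nu$. Hence $\mathcal N_\nu$ is $\nabla_\nu$-stable.

Fix $E\in\mathcal E$. By Corollary~\ref{cor:ideal}, the minors of order $s+1$ of $(\Phi_0,\dots,\Phi_{s-1},\Phi_0E)$ vanish for infinitely many values of $z$. Being polynomials in $z$, they vanish identically. Therefore $\Phi_0(\nu^2)E\in\mathcal N_\nu$ for \emph{every} $\nu$ with $\delta(\nu^2)\neq0$.

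Finally, let such a $\nu$ lie in $\mu+\Nbz$, and suppose that
\[
\tr\bigl(\Phi_0(\nu^2)\Mb_\nu\bigr)=p(\nu^2)\Mb_\nu\wb=0 .
\]
Repeated use of Key Identity~\ref{key} gives $\tr(\Phi\Mb_\nu)=0$ for all $\Phi\in\mathcal N_\nu$. The choice $\Phi=\Phi_0(\nu^2)E$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elim}]
If all the $x_i$ are algebraic, then (b) is empty and (a) fails for at most $D$ orders. Assume that some $x_i$ is transcendental. Let $y$ be the point of an affine space whose coordinates are the numbers $x_i$ and $x_i^{-1}$, the entries of
\[
\wb=\jb_\mu(x_1)\otimes\dots\otimes\jb_\mu(x_r),
\]
and the coefficients of $p$. Let $V$ be the complex zero set of all the polynomials over $\Qa$ which vanish at $y$. It is an irreducible variety, and the coordinate $x_i$ is constant on $V$ exactly when its value at $y$ is algebraic.

Choose $y^*\in V$ at which each of the non-constant coordinates $x_i$ differs from its value at $y$. Any two points of an irreducible variety lie on an irreducible curve in it~\cite[\S6]{mumford}. Let $X$ be the smooth projective model of such a curve through $y$ and $y^*$, and let $o\in X$ lie over $y$. The coordinates become meromorphic functions on $X$ which take their original values at $o$. We are now in the situation of Proposition~\ref{prop:elim}, with $T$ the set of indices of the transcendental $x_i$.

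Let $\nu$ be non-exceptional in that proposition. By Lemma~\ref{lem:transfer}, equation~\eqref{eq:freq} reads $p(\nu^2)\Mb_\nu\wb=0$. This equation and the equations $p(\nu^2)=0$ are polynomial, with rational coefficients, in the coordinates of $y$. So if they hold at $y$, they hold identically on $X$. This proves (a). It also shows that~\eqref{eq:freq} implies $p(\nu^2)E\,\Mb_\nu\wb=0$ on $X$ for all $E\in\mathcal E$. Evaluating at $o$ we obtain
\[
p(\nu^2)\bigl(E_1\jb_\nu(x_1),\dots,E_r\jb_\nu(x_r)\bigr)=0,
\]
where $E_i$ is arbitrary for $i\in T$ and $E_i=1$ otherwise. Since $\jb_\nu(x_i)\neq0$, this is (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We need two classical transcendence theorems.

\begin{theorem}[Siegel~\cite{siegel}; see~{\cite[ch.~9]{shid}}]\label{thm:siegel}
Let $x_1,\dots,x_h$ be non-zero algebraic numbers with pairwise distinct squares. Then the $2h$ numbers $J_0(x_i),J_0'(x_i)$ are algebraically independent over $\Qb$.
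\end{theorem}

\begin{theorem}[Lindemann--Weierstrass; see~{\cite[ch.~2]{shid}}]\label{thm:lw}
The exponentials of distinct algebraic numbers are linearly independent over $\Qa$. Equivalently, the exponentials of $\Qb$-linearly independent algebraic numbers are algebraically independent.
\end{theorem}

The next lemma allows transcendental coefficients in the second theorem.

\begin{lemma}\label{lem:lw}
Let $\mathcal K\subset\Cb$ be a finite dimensional vector space over $\Qa$. There is a finite set $\Sigma\subset\Qa$ with the following property. If $\sum_ac_a\me^{\gamma_a}=0$, where the $\gamma_a$ are algebraic and the $c_a\in\mathcal K$ are not all zero, then $\gamma_a-\gamma_b\in\Sigma$ for some $a\neq b$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the ring spanned over $\Qa$ by the numbers $\me^\gamma$, $\gamma\in\Qa$, and let $F$ be its field of fractions. Choose an $F$-basis of $F\mathcal K$, scaled so that all elements of $\mathcal K$ have coordinates in $\Lambda$. These coordinates involve only exponents from a fixed finite set $S\subset\Qa$. Given a relation, pass to a coordinate in which some $c_a$ is non-zero. By Theorem~\ref{thm:lw}, the sets $\gamma_a+S$ cannot be pairwise disjoint. So we may take $\Sigma=S-S$.
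\end{proof}

We turn to the frequency equation. Let $L=l(l+d-2)=\nu^2-(d/2-1)^2$. If $Y\in\mathcal H_l$ and $t=x^2\neq0$, then the smooth solutions $f(\rho)Y(\phi)$ of $(\Delta+t)u=0$ are the multiples of the one given by
\begin{equation}\label{eq:radial}
f(\rho)=\rho^{1-d/2}J_\nu(x\rho),\qquad f''=-\frac{d-1}\rho f'+\Bigl(\frac L{\rho^2}-t\Bigr)f .
\end{equation}
Its Cauchy data are
\begin{equation}\label{eq:cauchy}
\fb=\begin{pmatrix}f(1)\\ f'(1)\end{pmatrix}=\begin{pmatrix}1&0\\ 1-d/2&1\end{pmatrix}\jb_\nu(x).
\end{equation}
Let $k$ be the field generated by the coefficients of (BP), and let $D=r\lfloor m/2\rfloor$. Call $\lambda$ \emph{regular} if $Q-\lambda$ has $r$ distinct non-zero roots $t_i=x_i^2$, where we take $x_i\notin(-\infty,0]$. All but at most $r$ values of $\lambda$ are regular.

\begin{lemma}\label{lem:freq}
There is an $r$-linear form $p(z;t_1,\dots,t_r)$, with coefficients in $k[z,t_1,\dots,t_r]$ of degree at most $D$ in $z$, such that the following holds for every regular $\lambda$. We have $\dim\mathcal R_l\leq r$, and $\mathcal R_l\neq0$ if and only if \eqref{eq:freq} holds. Moreover, $p$ does not vanish identically in $z$.
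\end{lemma}

\begin{proof}
Since the $t_i$ are distinct, a solution $u$ of $Q(-\Delta)u=\lambda u$ is a sum of solutions $u_i$ of $(\Delta+t_i)u_i=0$, each obtained by applying a polynomial in $\Delta$ to $u$. So $\mathcal R_l$ lies in the span of the linearly independent functions $f_1,\dots,f_r$ given by~\eqref{eq:radial}. Differentiating~\eqref{eq:radial} shows that $f^{(a)}(1)$ is a linear form in $\fb$ with coefficients in $\Qb[L,t]$, of degree at most $\lfloor a/2\rfloor$ in $L$. Hence
\[
\mathcal B_j(f_iY)=b_j(\nu^2,t_i)\,\jb_\nu(x_i)\,Y\qquad\text{on }\partial B,
\]
where $b_j$ is a row over $k[z,t]$ of degree at most $\lfloor m/2\rfloor$ in $z$. Put $p(v_1,\dots,v_r)=\det\bigl(b_j(z,t_i)v_i\bigr)_{i,j}$. If $p$ vanished identically in $z$, then every $\mathcal R_l$ would be non-zero and $E_\lambda$ would be infinite dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
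Call a regular eigenvalue \emph{exceptional} if $\mathcal R_l\neq0$ for more than $N(r,D)$ degrees $l$. Any other regular eigenvalue satisfies $n(\lambda)\leq rN(r,D)$, and $n(\lambda)$ is always finite. So it suffices to show that there are finitely many exceptional eigenvalues, and at most $\tau$ if $d$ is even.

Let $\lambda$ be exceptional, and let $I$ be the set of indices $i$ for which $x_i$ is algebraic. Some solution $\nu$ of~\eqref{eq:freq} has both properties of Theorem~\ref{thm:elim}. In particular $I\neq\emptyset$. In the places $i\notin I$ of $p(\nu^2)$ insert standard basis vectors, chosen so that the form remains non-zero. In the places $i\in I$ compose with the invertible algebraic matrices $M_\nu(x_i)$. We obtain a multilinear form $q\neq0$ such that
\begin{equation}\label{eq:q}
q\bigl(\jb_\mu(x_i):i\in I\bigr)=0 .
\end{equation}
The coefficients of $q$ are $\Qa$-linear combinations of those of $p(\nu^2;t_1,\dots,t_r)$.

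\medskip
\emph{Even $d$.} For $i\in I$ the number $\lambda=Q(x_i^2)$ is algebraic over $k$, and hence so are all the $t_j$. Thus~\eqref{eq:q} is a non-trivial relation over $\overline k$ among the numbers $J_0(x_i),J_0'(x_i)$, $i\in I$.

Take $e$ distinct exceptional eigenvalues, and suppose that together they have $h$ algebraic wave numbers. The squares of these are pairwise distinct, since $x_i^2$ determines $\lambda$. By Theorem~\ref{thm:siegel}, the corresponding $2h$ Bessel values have transcendence degree $2h$ over $\Qb$. On the other hand, they fall into $e$ disjoint groups, each algebraically dependent over $\overline k$. So their transcendence degree over $k$ is at most $2h-e$. It follows that $2h\leq\tau+2h-e$, that is, $e\leq\tau$.

\medskip
\emph{Odd $d$ and $r\leq2$.} Number the roots so that $1\in I$. If $r=2$, the sum $b=t_1+t_2\in k$ does not depend on $\lambda$. Let $\mathcal K$ be the span over $\Qa$ of the finitely many elements of $k$ which occur as coefficients in $p(z;t,b-t)$, or in $p(z;t)$ if $r=1$. This space is independent of $\lambda$ and $\nu$. Since $\nu$ and $t_1$ are algebraic, it contains the coefficients of $q$. By~\eqref{eq:half}, relation~\eqref{eq:q} becomes
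\[
\sum_{\varepsilon\in\{\pm1\}^I}c_\varepsilon\exp\Bigl(\mi\sum_{i\in I}\varepsilon_ix_i\Bigr)=0,
\]
with $c_\varepsilon\in\mathcal K$ not all zero. By Lemma~\ref{lem:lw}, one of the numbers $x_1$, $x_2$, $x_1+x_2$, $x_1-x_2$ lies in a finite set independent of $\lambda$.

Each of these numbers determines $\lambda$. For $x_i$ this is because $\lambda=Q(x_i^2)$. For $x_1\pm x_2$ we have $4t_1t_2=((x_1\pm x_2)^2-b)^2$, while $t_1t_2$ is a fixed non-zero multiple of $Q(0)-\lambda$. Hence there are finitely many exceptional eigenvalues.
\end{proof}

\section{The free plate and the elastic ball}

For $v,w\in\Cb^2$ write $[v,w]=\det(v,w)$. Note that $N(2,2)=152$ and $N(1,0)=6$.

\begin{proof}[Proof of Theorem~\ref{thm:plate}]
Let $\lambda=x^4$ with $x>0$, and put $t=x^2$ and $\kappa=1-\sigma$. The wave numbers are $x$ and $\mi x$. Let $\fb$ and $\gb$ be the corresponding Cauchy data~\eqref{eq:cauchy}. By~\eqref{eq:radial}, the pair of operators~\eqref{eq:free} takes the two solutions to $(\kappa U-t)\fb$ and $(\kappa U+t)\gb$, where
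\[
U=\begin{pmatrix}L&1-d\\ L&-L\end{pmatrix},\qquad \tr U=0,\qquad -\det U=a_l:=L(L-d+1).
\]
Observe that $0=a_0=a_1<a_2<\cdots$. The frequency equation is
\begin{equation}\label{eq:plate}
\bigl[(\kappa U-t)\fb,(\kappa U+t)\gb\bigr]=-(a_l\kappa^2+t^2)[\fb,\gb]+2t\kappa\,[U\fb,\gb]=0 .
\end{equation}
The form $[v,w]$ is antisymmetric, and $[Uv,w]$ is symmetric and non-zero. So the bilinear form in~\eqref{eq:plate} is non-zero for every $\kappa\in\Cb$. It has degree at most two in $L$. If $x$ is transcendental, Theorem~\ref{thm:elim} shows that at most $152$ degrees $l$ satisfy~\eqref{eq:plate}.

Suppose that $x$ is algebraic. Then $\jb_\mu(x)$ and $\jb_\mu(\mi x)$ are proportional to $(1,\xi)^T$ and $(1,\eta)^T$, where $\xi,\eta$ are algebraically independent. This follows from Theorem~\ref{thm:siegel} if $\mu=0$, and from~\eqref{eq:half} and Theorem~\ref{thm:lw} if $\mu=\frac12$. By Lemma~\ref{lem:transfer}, equation~\eqref{eq:plate} becomes $P_l(\kappa,\xi,\eta)=0$. Here $P_l$ is a polynomial over $\Qa$, of degree one in each of its last two variables.

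The polynomial $P_l$ is irreducible. It has no factor depending on $\kappa$ alone, because the bilinear form is non-zero for every $\kappa$. It is not a product of a polynomial in $(\kappa,\xi)$ and one in $(\kappa,\eta)$, because the form is non-degenerate at $\kappa=0$. Now the point $(\kappa,\xi,\eta)$ has transcendence degree at least two, so any two irreducible polynomials over $\Qa$ vanishing at it are proportional. The coefficient of $\kappa^2$ in $P_l$ is $a_l/t^2$ times the coefficient of $\kappa^0$. Hence all the degrees satisfying~\eqref{eq:plate} have the same $a_l$, and there are at most two of them.

Finally, $\dim\mathcal R_l=2$ requires $(\kappa U-t)\fb=0$, and thus $t^2=\kappa^2a_l$. This holds for at most one $l$. Therefore $n(\lambda)\leq153$.
\end{proof}

For elasticity the ratio of the wave numbers may be transcendental, but the frequency equation has rational coefficients when written in terms of them.

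\begin{proposition}\label{prop:two}
Let $C_1,C_2$ be $2\times2$ matrices over $\Qa[L,t_1,t_2]$ such that the form $[C_1v,C_2w]$ has degree at most $D$ in $L$. Let $t_1=x_1^2$ and $t_2=x_2^2$ be distinct non-zero complex numbers, with Cauchy data $\fb$ and $\gb$. Then at most $N(2,D)$ degrees $l$ satisfy
\[
[C_1\fb,C_2\gb]=0\qquad\text{and}\qquad\det C_1\det C_2\neq0 .
\]
\end{proposition}

\begin{proof}
Otherwise one of these degrees has property (b) of Theorem~\ref{thm:elim}. If $x_1$ is transcendental, then $[C_1v,C_2\gb]=0$ for all $v$. This is impossible, since $C_1,C_2$ are invertible and $\gb\neq0$. The same applies to $x_2$. So both are algebraic, and we have a non-zero bilinear relation over $\Qa$ between $\jb_\mu(x_1)$ and $\jb_\mu(x_2)$. For $\mu=0$ this contradicts Theorem~\ref{thm:siegel}. For $\mu=\frac12$ it contradicts~\eqref{eq:half} and Theorem~\ref{thm:lw}, because the four numbers $\pm x_1\pm x_2$ are distinct.
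\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lame}]
Put $t_1=x_1^2=\lambda/(\alpha+2\beta)$ and $t_2=x_2^2=\lambda/\beta$. These are distinct, since $\alpha+\beta>0$. Let $f$ and $g$ be the functions~\eqref{eq:radial} with wave numbers $x_1$ and $x_2$. By the usual decomposition into vector spherical harmonics, the eigenspace is spanned by eigenfields of the two types
\[
a(\rho)Ye_\rho+b(\rho)\nabla_SY\quad(Y\in\mathcal H_l),\qquad\qquad h(\rho)Z .
\]
Here $Z$ is a divergence free tangent field on the sphere whose Cartesian components lie in $\mathcal H_l$. For a given type, degree and radial profile, these fields form one irreducible $O(d)$-module.

For the second type, $h$ is a multiple of $g$. The boundary condition is $g(1)=0$ in the clamped case and $g'(1)=g(1)$ in the free case. This is a non-zero linear relation for $\jb_\nu(x_2)$ with constant rational coefficients. It has no solution if $x_2$ is algebraic, by Lemma~\ref{lem:transfer}, formula~\eqref{eq:half} and Theorems~\ref{thm:siegel} and~\ref{thm:lw}. If $x_2$ is transcendental, it has at most six solutions by Theorem~\ref{thm:elim}.

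For the first type write $u=u_1+u_2$ with $u_1=-t_1^{-1}\nabla\Div u$. By~\eqref{eq:lame} we have $(\Delta+t_1)\Div u=0$, so $u_1$ is a multiple of $\nabla(fY)$. Further, $\Div u_2=0$ and $(\Delta+t_2)u_2=0$. For $l=0$ this forces $u_2=0$, which gives at most one summand. For $l\geq1$, the function $\rho\,e_\rho\cdot u_2$ is also annihilated by $\Delta+t_2$, and the equation $\Div u_2=0$ determines the tangential profile from the radial one. So $(a,b)$ is a linear combination of
\[
\Bigl(f',\ \frac f\rho\Bigr)\qquad\text{and}\qquad\Bigl(\frac{Lg}\rho,\ g'+\frac{(d-2)g}\rho\Bigr).
\]
The boundary values of these two solutions are $C_1\fb$ and $C_2\gb$. In the clamped case
\[
C_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad C_2=\begin{pmatrix}L&0\\ d-2&1\end{pmatrix},
\]
and both matrices are invertible. In the free case the traction at $\rho=1$ is
\[
(\alpha\Div u+2\beta a'Y)e_\rho+\beta(b'-b+a)\nabla_SY .
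\]
Using~\eqref{eq:radial} and $(\alpha+2\beta)t_1=\beta t_2$, and dividing by $\beta$, we find
\[
C_1=\begin{pmatrix}2L-t_2&2-2d\\ -2&2\end{pmatrix},\qquad
C_2=\begin{pmatrix}-2L&2L\\ 2L-2d+4-t_2&-2\end{pmatrix}.
\]
Here $\det C_1\det C_2=-4L(2L-2d+2-t_2)^2$, which vanishes for at most one $l\geq1$. That degree contributes at most two summands.

For every other $l\geq1$ we have $C_1\fb\neq0$. Such a degree contributes at most one summand, and does so only if $[C_1\fb,C_2\gb]=0$. By Proposition~\ref{prop:two} with $D=2$, there are at most $152$ such degrees. Altogether $n(\lambda)\leq6+1+2+152=161$.
\end{proof}

\begin{remark}
The equation $[\fb,\gb]=0$ governs the clamped plate under tension, and also the interior transmission problem for a ball of constant refractive index. Whenever the two wave numbers are non-zero with distinct squares, Proposition~\ref{prop:two} bounds the number of degrees by $120$, for every tension and every index.
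\end{remark}

\section{Sharpness and the remaining case}\label{sec:sharp}

For $r=1$ the bound in Theorem~\ref{thm:main} is $4\lfloor m/2\rfloor+6$. No bound depending on $m$ alone can grow more slowly than linearly.

\begin{proposition}
For every even $m\geq2$ there is a problem \emph{(BP)} with $Q(t)=t$ which has an eigenvalue with $n(\lambda)\geq m/2+1$.
\end{proposition}

\begin{proof}
Choose $x>0$ such that the functions $f=f_l$ in~\eqref{eq:radial} satisfy $f_l(1)\neq0$ for $l\leq m/2$. Let $b$ be a polynomial of degree at most $m/2$ with $b(-L)=f_l'(1)/f_l(1)$ for these $l$. Take $\mathcal B_1=\partial_\rho-b(\Delta_S)$. Then $n(x^2)\geq m/2+1$.

It remains to check that all eigenspaces are finite dimensional. For fixed $\lambda$, the logarithmic derivative at $\rho=1$ of the smooth radial solution of degree $l$ is $l+o(1)$ as $l\to\infty$. On the other hand, $|b(-L)|$ is either constant or grows at least like $l^2$.
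\end{proof}

Finally, let $d$ be odd and $r\geq3$. If $\lambda$ is regular and $\lambda\notin Q(\Qa)$, then all the wave numbers are transcendental. Theorem~\ref{thm:elim} and Lemma~\ref{lem:freq} then give the bound of Theorem~\ref{thm:main}. For $\lambda\in Q(\Qa)$ the argument of \S\ref{sec:main} can fail, because the exponents $\pm x_1\pm\dots\pm x_r$ need not be distinct. For example, when $Q(t)=t^3$ a signed sum of the three wave numbers vanishes identically. We do not know whether $n(\lambda)$ is always bounded in this case.

\end{document}
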